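\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{franks}{Franks' Lemma}
\newtheorem*{ecl}{Ergodic Closing Lemma}
\newtheorem*{connecting}{Connecting Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\la{\lambda}
\def\diff{\mathrm{Diff}^1(M)}
\def\mfla{\mathcal{M}_f(\La)}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\supp{\operatorname{Supp}}

\title{A short proof of nonuniform hyperbolicity\\ for $C^1$-generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

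\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Abdenur, Bonatti and Crovisier on
$C^1$-generic diffeomorphisms. First, generic ergodic measures have zero entropy,
no zero Lyapunov exponent and a dominated Oseledets splitting. Second, Sigmund's
description of the invariant measures of a basic set extends to isolated
transitive sets. The domination comes from a resolvent estimate for a single
matrix. The only perturbation results we quote are Franks' lemma, the ergodic
closing lemma and, for the second theorem, the connecting lemma.
\end{abstract}

\section{Introduction}

The study of typical measures of typical $C^1$ diffeomorphisms goes back to
Ma\~n\'e's ICM lecture \cite{M2}. His model was Sigmund's work \cite{S} on Axiom A
basic sets, and he showed that a generic ergodic measure of a generic
diffeomorphism has a dominated Oseledets splitting. Abdenur, Bonatti and Crovisier
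proved that such a measure is moreover hyperbolic \cite[Theorem 3.3]{ABC}, and
extended Sigmund's theorem to isolated transitive sets \cite[Theorem 3.5]{ABC}.

Besides the classical perturbation lemmas, their proofs need three constructions.
\begin{itemize}
\item \textbf{Closing an orbit with control of the exponents.} The ergodic closing
lemma is refined so that the new periodic orbit has nearly the Lyapunov spectrum
of the measure \cite[Section 6]{ABC}.
\item \textbf{Equalizing the exponents.} The theorem of Bonatti, Gourmelon and
Vivier \cite{BGV} makes all the exponents equal inside a bundle which has no
dominated splitting.
\item \textbf{Affine heterodimensional cycles.} Periodic orbits of different
indices are combined by making their eigenvalues real and simple, and then
linearizing a cycle between them \cite{ABCDW}.
\end{itemize}
Bochi and Bonatti \cite{BB} later strengthened the first two constructions by
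determining all the spectra that can be reached by perturbation. Gelfert and
Kwietniak \cite{GK} reproved the density of periodic measures through an abstract
linking property.

Our purpose is to prove both theorems without any of the three constructions. This
rests on three observations.
\begin{itemize}
\item[a)] \textbf{The exponents need no control.} A generic ergodic measure is a
continuity point of the Lyapunov spectrum. Hence any periodic measures which
approach it have almost the right exponents. For a generic diffeomorphism they
keep these exponents when the derivative is perturbed.
\item[b)] \textbf{A robust gap in the spectrum bounds a resolvent.} That such a
gap forces domination is a fundamental lemma of Liao \cite{L} and Ma\~n\'e
\cite[Lemma II.3]{M1}; see \cite[Section 7.4]{C2} for a derivation which uses
\cite{BGV}. This lemma holds the real difficulty, so we prove it. Cramer's rule
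bounds the resolvent of the return matrix on the unit circle, and one commutation
identity turns this bound into domination.
\item[c)] \textbf{A cycle can be closed as it is.} Two small translations produce
a periodic orbit which divides its time equally between the two saddles, whatever
their indices and eigenvalues.
\end{itemize}

Several ideas are borrowed. Working at continuity points of the exponents comes
from \cite{M2,BV,ABC}. The use of nonvanishing sums of exponents is from
\cite{ABC}, and the arguments for entropy, support and horseshoes follow
\cite{S,ABC}. Shearing and rescaling a periodic cocycle are Ma\~n\'e's
perturbations. The link between robust stability and resolvent bounds is familiar
in control theory \cite{HP}. Our use of the connecting lemma is standard (see
\cite{BD}), and closing a cycle is the classical mechanism of $\Omega$-explosions;
related constructions appear in \cite[Proposition 1]{W} and
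\cite[Section 3.1]{YZ}. What we have not found elsewhere is the proof in
Section~\ref{s.linear} and the resulting short route to the two theorems.

\section{Preliminaries}

\subsection{Invariant sets and measures}

Throughout, $M$ is a closed Riemannian manifold of dimension $d$ and $f\in\diff$.
A compact invariant set $\La$ is \emph{isolated} if it is the maximal invariant
set in one of its neighborhoods, which is then called \emph{isolating}. For
instance, $M$ is isolated. The set $\La$ is \emph{transitive} if it has a dense
forward orbit, and \emph{non-trivial} if it is not a periodic orbit.

Let $\mfla$ be the space of invariant probabilities on $\La$, with the weak
topology, and $\cE(\La)$ the subset of ergodic ones. Being the set of extreme
points of a metrizable compact convex set, $\cE(\La)$ is a $G_\delta$ in $\mfla$,
and so a Baire space. The invariant probability on a periodic orbit $\gamma$ is
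written $\mu_\gamma$.

An ergodic measure $\mu$ has Lyapunov exponents $\la_1(\mu)\le\dots\le\la_d(\mu)$,
and is \emph{(nonuniformly) hyperbolic} if none is zero. We put
\[
L=(\la_1,\dots,\la_d),\qquad S_k=\la_1+\dots+\la_k,\qquad S_0=0 .
\]
A periodic orbit is \emph{nondegenerate} if $S_j-S_i\neq0$ for all
$0\le i<j\le d$. Such an orbit is hyperbolic. We denote by $\cP(\La)$ the set of
measures $\mu_\gamma$ with $\gamma\subset\La$ nondegenerate.

\subsection{Dominated splittings}

An invariant splitting $E\oplus F$, with bundles of constant dimension, is
\emph{$N$-dominated} if $\|Df^Nu\|\le\frac12\|Df^Nw\|$ whenever $u\in E(x)$ and
$w\in F(x)$ are unit vectors. A splitting $E_1\oplus\dots\oplus E_m$ is
\emph{dominated} if for some $N$ each splitting
$(E_1\oplus\dots\oplus E_i)\oplus(E_{i+1}\oplus\dots\oplus E_m)$ is $N$-dominated.
The case $m=1$ is allowed. We use two elementary facts (see \cite[Appendix B]{BDV}).
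\begin{itemize}
\item[(D1)] A dominated splitting over an invariant set extends to a continuous
dominated splitting over its closure.
\item[(D2)] If $E\oplus F$ is dominated over the support of an ergodic measure
$\nu$ and $\dim E=k$, then $E$ and $F$ are almost everywhere sums of Oseledets
spaces, and $E$ carries the $k$ smallest exponents. In particular
$S_k(\nu)=\int\log|\det Df|_E|\,d\nu$.
\end{itemize}

\subsection{Perturbations and genericity}

\begin{franks}[\cite{F}]
For every neighborhood $\mathcal U$ of $f$ there is $\eps>0$ with the following
property. Let $\theta\subset M$ be finite, and for $x\in\theta$ let
$A_x\colon T_xM\to T_{f(x)}M$ be linear with $\|A_x-D_xf\|\le\eps$. Then some
$g\in\mathcal U$ agrees with $f$ on $\theta$ and outside any prescribed
neighborhood of $\theta$, and satisfies $D_xg=A_x$ on $\theta$.
\end{franks}

We state Ma\~n\'e's lemma in the form obtained by applying it to a Birkhoff
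generic point.

\begin{ecl}[\cite{M1}]
For every ergodic measure $\mu$ of $f$ there are $g_n\to f$ and periodic orbits
$\gamma_n$ of $g_n$ such that $\mu_{\gamma_n}\to\mu$, and $\gamma_n\to\supp(\mu)$
in the Hausdorff topology.
\end{ecl}

A property is \emph{generic} if it holds on a residual set. Since the boundary of
an open set is nowhere dense, we have the following principle.
\begin{itemize}
\item[(G)] Given countably many open sets $\cO\subset\diff$, a generic $f$
satisfies $f\in\overline{\cO}\Rightarrow f\in\cO$ for each of them.
\end{itemize}

\section{The Main Results}

\subsection{Generic ergodic measures are hyperbolic}

For $\La=M$, the following statement is \cite[Theorem 3.3]{ABC}.

\begin{theorem}\label{t.main}
Let $f$ be a $C^1$-generic diffeomorphism and $\La$ an isolated set of $f$. Then a
generic measure $\mu\in\cE(\La)$
\begin{itemize}
\item[i)] has zero entropy;
\item[ii)] is nonuniformly hyperbolic, and its Oseledets splitting extends to a
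dominated splitting over $\supp(\mu)$.
\end{itemize}
\end{theorem}

\subsection{Measures on isolated transitive sets}

The next statement is \cite[Theorem 3.5]{ABC}.

\begin{theorem}\label{t.transitive}
Let $f$ be a $C^1$-generic diffeomorphism and $\La$ a non-trivial isolated
transitive set of $f$.
\begin{itemize}
\item[a)] Periodic measures are dense in $\mfla$.
\item[b)] A generic $\mu\in\mfla$ is ergodic and nonuniformly hyperbolic, and has
zero entropy and support $\La$. Its Oseledets splitting coincides almost
everywhere with the finest dominated splitting over $\La$.
\item[c)] The ergodic measures which have positive entropy and whose support is a
hyperbolic set are dense in $\mfla$.
\end{itemize}
\end{theorem}

\begin{remark}
We neither use nor reprove the other results of \cite{ABC}. These include the
periodic approximation of the exponents of \emph{every} ergodic measure
\cite[Theorem 3.8]{ABC}, and the results on arbitrary homoclinic classes, stable
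manifolds and irregular points.
\end{remark}

\subsection{Stable periodic cocycles are dominated}

A \emph{cocycle of period $p$} is a sequence $A=(A_j)_{j\in\ZZ}$ in $GL(d,\RR)$
with $A_{j+p}=A_j$. We write $A_j^n=A_{j+n-1}\cdots A_j$. The \emph{return
matrices} $A_j^p$ are all conjugate. For $0<\eps<1$, an \emph{$\eps$-perturbation}
of $A$ is a cocycle $((I+B_j)A_j)$ with $B_{j+p}=B_j$ and $\|B_j\|\le\eps$.

We call $A$ \emph{$\eps$-stable} if no $\eps$-perturbation has a return matrix
with an eigenvalue of modulus $1$. We then denote by $E_j$ and $F_j$ the stable
and unstable spaces of $A_j^p$, and by $\Pi_j$ the \emph{stable projection}, onto
$E_j$ along $F_j$. Here is the form of the Liao--Ma\~n\'e lemma that we prove.

\begin{proposition}\label{p.linear}
There is $N=N(d,\eps)$ such that every $\eps$-stable cocycle satisfies
$\|A_j^Nu\|\le\frac12\|A_j^Nw\|$ for all $j$ and all unit vectors $u\in E_j$,
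$w\in F_j$.
\end{proposition}

No assumption is made on the period or on the norms of the $A_j$.

\subsection{Layout of the Paper}

Section~\ref{s.periodic} transfers periodic orbits from perturbations of $f$ to
$f$ itself. Section~\ref{s.linear} proves Proposition~\ref{p.linear}, and
Section~\ref{s.hyp} completes the proof of Theorem~\ref{t.main}.
Section~\ref{s.transitive} is needed only for Theorem~\ref{t.transitive}.

\section{Approximation by Periodic Orbits}\label{s.periodic}

To a periodic orbit $\gamma$ of a diffeomorphism $g$ we attach the \emph{triple}
$(\mu_\gamma,\gamma,L(\mu_\gamma))$, the exponents being those of $g$. It lies in
the separable metric space $\mathcal M(M)\times\cK(M)\times\RR^d$, whose first two
factors are the compact spaces of probabilities on $M$ and of non-empty compact
subsets of $M$.

\begin{proposition}\label{p.transfer}
Let $f$ be $C^1$-generic and $\La$ an isolated set. Let $g_n\to f$, and let
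$\gamma_n$ be periodic orbits of $g_n$ such that each neighborhood of $\La$
contains all but finitely many of them. Then a subsequence of their triples
converges, and its limit is also a limit of triples of nondegenerate periodic
orbits of $f$ contained in $\La$.
\end{proposition}

\begin{proof}
For $\cB$ in a countable base of the space of triples, let $\cO(\cB)$ be the set
of diffeomorphisms having a nondegenerate periodic orbit with triple in $\cB$. It
is open, because hyperbolic periodic orbits persist. We assume that $f$ satisfies
(G) for these sets.

The exponents of the $\gamma_n$ are bounded, so a subsequence of the triples
converges to some $(\mu,K,v)$, with $K\subset\La$. Let $\cB$ be a basic
neighborhood of this limit. By Franks' lemma we may multiply $Dg_n$ along
$\gamma_n$ by $e^s$, with $s$ arbitrarily small. This adds $(j-i)s$ to $S_j-S_i$,
so it makes $\gamma_n$ nondegenerate for all but finitely many $s$. Hence
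$f\in\overline{\cO(\cB)}$, and so $f\in\cO(\cB)$. If $\cB$ is small, the resulting
orbit of $f$ lies in an isolating neighborhood of $\La$, and therefore in $\La$.
\end{proof}

Combining this with the ergodic closing lemma gives:

\begin{corollary}\label{c.dense}
For $f$ and $\La$ as above, $\cP(\La)$ is dense in $\cE(\La)$.
\end{corollary}

\section{Domination for Periodic Cocycles}\label{s.linear}

\subsection{A resolvent estimate}

\begin{lemma}\label{l.resolvent}
Let $T$ be a return matrix of an $\eta$-stable cocycle, $\Pi$ its stable
projection, and $C=(4/\eta)^{2d}$. Then for all $m\ge0$,
\[
\|T^m\Pi\|\le C\qquad\text{and}\qquad\|T^{-m}(I-\Pi)\|\le C .
\]
\end{lemma}

\begin{proof}
By perturbing only the last factor of $T$, we see that $(I+B)T$ has no eigenvalue
of modulus $1$ when $\|B\|\le\eta$. We use this twice.

Taking $B$ scalar shows that each eigenvalue $\rho$ of $T$ satisfies
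$\bigl|1-|\rho|\bigr|>\eta|\rho|$, and hence
\begin{equation}\label{e.gap}
\bigl|1-|\rho|\bigr|\ge\tfrac{\eta}{3}\,(1+|\rho|).
\end{equation}
Next, every $v\neq0$ in $\RR^d$ satisfies $\|v-Tv\|>\eta\|Tv\|$. Otherwise some $B$
of rank at most one and norm at most $\eta$ would send $Tv$ to $v-Tv$, and
$(I+B)T$ would fix $v$. So $\|v\|\le\|v-Tv\|+\|Tv\|\le\frac2\eta\|v-Tv\|$, that is,
$R=(I-T)^{-1}$ has norm at most $2/\eta$.

For a complex number $z$ with $|z|=1$, put $X=(zI-T)R=I+(z-1)R$. Then
$\|X\|\le5/\eta$. The eigenvalues of $X$ are the numbers $(z-\rho)/(1-\rho)$, which
have modulus at least $\eta/3$ by \eqref{e.gap}. Cramer's inequality
$\|X^{-1}\|\le\|X\|^{d-1}/|\det X|$ (immediate from singular values) now gives
\[
\|(zI-T)^{-1}\|=\|RX^{-1}\|\le(15/\eta^2)^d\le C-1 .
\]
The same bound holds for each Fourier coefficient of
\[
(zI-T)^{-1}=\sum_{m\ge0}z^{-m-1}\,T^m\Pi-\sum_{m\ge1}z^{m-1}\,T^{-m}(I-\Pi),
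\qquad |z|=1 .
\]
Finally $\|I-\Pi\|\le1+\|\Pi\|\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{p.linear}}

Put $\eta=\eps/4$, let $C$ be given by Lemma~\ref{l.resolvent}, and put
$t=\eta/C$. Every $2\eta$-perturbation of $A$ is $\eta$-stable, so the lemma
applies to it. We may assume $j=0$. Fix unit vectors $u\in E_0$ and $w\in F_0$.

We first expand the stable bundle, by setting $\tilde A_j=(I+t\Pi_{j+1})A_j$. This
is an $\eta$-perturbation, equal to $(1+t)A_j$ on $E_j$ and to $A_j$ on $F_j$. By
stability, no eigenvalue crosses the unit circle while the parameter goes from $0$
to $t$. So $E_j$ and $F_j$ are still the stable and unstable spaces.

We then shear $w$ towards $u$. Define
\[
Bv=t\,\langle w,(I-\Pi_0)v\rangle\,u .
\]
The map $B$ vanishes on $E_0$, takes values in $E_0$, sends $w$ to $tu$, and has
norm at most $\eta$. Let $A'$ be obtained from $\tilde A$ by replacing
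$\tilde A_j$ with $(I+B)\tilde A_j$ for $j\equiv-1 \pmod p$. As
$(I+B)(I+t\Pi_0)=I+t\Pi_0+B$, this is a $2\eta$-perturbation of $A$.

\begin{claim}
For every $n\ge0$, the matrix $D_n=\tilde A_0^n\,B\,(\tilde A_0^n)^{-1}$ has norm
at most $2C^3$.
\end{claim}

\begin{proof}
Write $n=r+mp$ with $0\le r<p$, and put $T=\tilde A_r^p$, $\Pi=\Pi_r$ and $D=D_r$.
The return matrix of $A'$ at time $r$ is $T'=(I+D)T$. Since $D$ vanishes on $E_r$
and takes values in $E_r$, the maps $T$ and $T'$ agree on $E_r$ and on
$\RR^d/E_r$. So the stable projection $\Pi'$ of $T'$ also has image $E_r$. In
particular $\Pi'D=D$ and $DT\Pi'=0$, and the relation $\Pi'T'=T'\Pi'$ becomes
\[
D=T\Pi'T^{-1}-\Pi' .
\]
Now $D_n=T^mDT^{-m}$, while $\Pi'=\Pi\Pi'$ and $D=D(I-\Pi)$. Therefore
\[
D_n=(T^{m+1}\Pi)\,\Pi'\,\bigl(T^{-m-1}(I-\Pi)\bigr)
-(T^m\Pi)\,\Pi'\,\bigl(T^{-m}(I-\Pi)\bigr).
\]
Each of these six factors has norm at most $C$, by Lemma~\ref{l.resolvent} applied
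to $\tilde A$ and $A'$.
\end{proof}

The matrix $D_n$ sends $\tilde A_0^nw=A_0^nw$ to
$t\tilde A_0^nu=t(1+t)^nA_0^nu$. Thus
\[
t(1+t)^n\,\|A_0^nu\|\le2C^3\,\|A_0^nw\| ,
\]
and any $N$ with $t(1+t)^N\ge4C^3$ has the required property.\qed

\section{Generic Nonuniform Hyperbolicity}\label{s.hyp}

In this section we prove Theorem~\ref{t.main}. Let $f$ satisfy
Proposition~\ref{p.transfer}, let $\La$ be isolated, and write $\cE=\cE(\La)$ and
$\cP=\cP(\La)$. The function $S_d(\nu)=\int\log|\det Df|\,d\nu$ is continuous, and
\[
S_d(\nu)-S_k(\nu)=\inf_{n\ge1}\frac1n\int\log\|{\wedge}^{d-k}Df^n\|\,d\nu
\]
is upper semicontinuous. Hence the continuity points of $L\colon\cE\to\RR^d$ form a
residual set $\cC\subset\cE$.

\subsection{Domination of the Oseledets splitting}

\begin{lemma}\label{l.domination}
Let $\mu\in\cC$ and suppose that $\la_k(\mu)<\la_{k+1}(\mu)$. Then there are a
neighborhood $U$ of $\mu$ in $\cE$ and a compact invariant set $K$, carrying all
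the measures of $U$, over which there is a dominated splitting $E\oplus F$ with
$\dim E=k$. In particular $S_k$ is continuous on $U$.
\end{lemma}

\begin{proof}
Fix $c\in(\la_k(\mu),\la_{k+1}(\mu))$. Using orthonormal frames, we view
$e^{-c}Df$ along a periodic orbit as a periodic cocycle. We claim that there are
$\eps>0$ and an open neighborhood $U$ of $\mu$ such that this cocycle is
$\eps$-stable for every periodic orbit $\gamma$ with $\mu_\gamma\in U$.

If not, Franks' lemma gives orbits $\gamma_n\subset\La$ with $\mu_{\gamma_n}\to\mu$
and diffeomorphisms $g_n\to f$, equal to $f$ on $\gamma_n$, for which $c$ is an
exponent of $\gamma_n$. By Proposition~\ref{p.transfer} there are $\nu_n\in\cP$
with $\nu_n\to\mu$ such that $L(\nu_n)$ converges to a vector having $c$ as a
coordinate. Since $\mu\in\cC$, this vector is $L(\mu)$. This contradicts the
choice of $c$ and proves the claim.

Shrink $U$ so that $\la_k<c<\la_{k+1}$ on $U$. By Proposition~\ref{p.linear}, the
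union of the orbits $\gamma$ with $\mu_\gamma\in U$ has an $N$-dominated splitting
$E\oplus F$ with $\dim E=k$. By (D1) it extends to the closure $K$ of this union.
By Corollary~\ref{c.dense}, every $\nu\in U$ is a limit of such measures
$\mu_\gamma$, so $\nu(K)=1$. The last assertion follows from (D2), because $E$ is
continuous on $K$.
\end{proof}

Apply the lemma at each gap in the spectrum of $\mu\in\cC$. By (D2) the Oseledets
splitting of $\mu$ is dominated over an invariant set of full measure, and by (D1)
it extends to $\supp(\mu)$.

\subsection{Absence of zero exponents}

For $0\le i<j\le d$, let $U_{ij}$ be the largest open subset of $\cE$ on which
$S_j-S_i$ is continuous, and let $Z_{ij}$ be the set of zeros of $S_j-S_i$ in
$U_{ij}$. This set is closed in $U_{ij}$ and misses the dense set $\cP$, so it is
nowhere dense in $\cE$.

Suppose that $\mu\in\cC$ is not hyperbolic, and let $\la_{i+1},\dots,\la_j$ be all
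its zero exponents. Each of $i$ and $j$ is equal to $0$, to $d$, or to the
position of a gap. By Lemma~\ref{l.domination}, $S_i$ and $S_j$ are continuous
near $\mu$, so $\mu\in Z_{ij}$. Thus every measure in the residual set
$\cC\setminus\bigcup Z_{ij}$ satisfies item (ii).

\subsection{Zero entropy}

Choose a countable dense subset $\mathcal D$ of $\cP$. The corresponding orbits
form a countable invariant set. For each $k\geq1$ we can therefore find a finite
partition $\xi_k$ of $M$, of diameter less than $1/k$, whose boundary misses this
set. The functions
\[
\nu\longmapsto\tfrac1nH_\nu\bigl(\xi_k\vee\dots\vee f^{-n+1}\xi_k\bigr)
\]
bound $h_\nu(f,\xi_k)$ from above. At each point of $\mathcal D$ they are
continuous, and tend to $0$ as $n\to\infty$. So for all $k,m\geq 1$ the set
$\{\nu: h_\nu(f,\xi_k)<1/m\}$ contains a dense open subset of $\cE$. On the
intersection of these sets, $h_\nu(f)=\lim_kh_\nu(f,\xi_k)=0$. This gives item (i)
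and ends the proof of Theorem~\ref{t.main}.\qed

\section{Isolated Transitive Sets}\label{s.transitive}

In this section $\La$ is a non-trivial isolated transitive set of $f$. We fix
$x_0\in\La$ with dense forward orbit. It is not periodic, and $\omega(x_0)=\La$.

\subsection{Connecting periodic orbits}

We use Hayashi's lemma \cite{H,WX,Ar} in its local form \cite[Theorem 5]{C1}.

\begin{connecting}
Given $f$ and $\eps>0$, there is $\ell\ge1$ such that every non-periodic point has
arbitrarily small neighborhoods $W'\subset W$ with the following property, where
$\Delta=W\cup f(W)\cup\dots\cup f^\ell(W)$. Let $h$ be a diffeomorphism equal to
$f$ on $\Delta$, and let $a,b\notin\Delta$ satisfy $h^m(a),h^{-n}(b)\in W'$ for
some $m,n\ge1$. Then there is a diffeomorphism $g$, equal to $h$ outside $\Delta$
and $\eps$-$C^1$-close to $f$ on $\Delta$, such that $b$ is a positive $g$-iterate
of $a$. The $g$-orbit segment from $a$ to $b$ lies in
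$\Delta\cup\{a,\dots,h^m(a)\}\cup\{h^{-n}(b),\dots,b\}$.
\end{connecting}

We call $\Delta$ a \emph{tube} at the given point.

\begin{lemma}\label{l.connect}
Let $V$ be an open neighborhood of $\La$.
\begin{itemize}
\item[i)] For every open set $G$ meeting $\La$, some $g$ arbitrarily close to $f$
has a periodic orbit in $V$ which meets $G$.
\item[ii)] For any hyperbolic periodic orbits $P,Q\subset\La$, possibly equal, some
$g$ arbitrarily close to $f$ and equal to $f$ near $P\cup Q$ has a non-periodic
orbit in $V\cap W^u_g(P)\cap W^s_g(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $a=f^k(x_0)\in G$ with $k>\ell$, and a tube $\Delta\subset V$ at $x_0$
which misses $a$. Both half-orbits of $a$ meet $W'$, so we can connect $a$ to
itself.

(ii) The orbit of $x_0$ comes arbitrarily close to $P$ and then leaves a fixed
small neighborhood of $P$. A limit of the first exit points is a point
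$a\in\La\cap W^u(P)\setminus P$. In the same way, entry points give
$b\in\La\cap W^s(Q)\setminus Q$. If $a$ and $b$ lie on one orbit, take $g=f$.

Otherwise put $a^-=f^{-1}(a)$ and $b^+=f^{\ell+1}(b)$. Choose tubes
$\Delta_a,\Delta_b\subset V$ at $a$ and $b$ whose closures are disjoint from each
other, from $P\cup Q$, from the backward orbit of $a^-$ and from the forward orbit
of $b^+$. The orbit of $x_0$ contains a point $w\in W'_b$ which has a backward
iterate in $W'_a$. A perturbation $h$ of $f$ in $\Delta_a$ connects $a^-$ to $w$
inside $V$. As $h=f$ on $\Delta_b$, a perturbation $g$ of $h$ in $\Delta_b$
connects $a^-$ to $b^+$ inside $V$. The $g$-orbit of $a^-$ is the required one.
\end{proof}

\begin{corollary}\label{c.transverse}
Let $f$ be $C^1$-generic, and let $P,Q\subset\La$ be hyperbolic periodic orbits
with $\dim W^u(P)+\dim W^s(Q)\ge d$. Then $W^u(P)$ and $W^s(Q)$ meet transversally
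along a non-periodic orbit contained in $\La$.
\end{corollary}

\begin{proof}
Let $\cB,\cB'$ range over a countable base of $\cK(M)$, and $V$ over the finite
unions of sets from a countable base of $M$. Let $\cO(\cB,\cB',V)$ be the set of
diffeomorphisms having hyperbolic periodic orbits $P'\in\cB$ and $Q'\in\cB'$ such
that $W^u(P')$ and $W^s(Q')$ meet transversally along a non-periodic orbit with
closure in $V$. These sets are open, and we assume that $f$ satisfies (G) for them.

Take $V$ isolating for $\La$. Take $\cB\ni P$ and $\cB'\ni Q$ containing no other
periodic orbit of $f$, which is possible since $P$ and $Q$ are isolated sets. By
the assumption on dimensions, the connection of Lemma~\ref{l.connect}(ii) can be
made transverse by perturbing the derivative at one of its points. So $f$ lies in
the closure of $\cO(\cB,\cB',V)$, and hence in this set. The resulting orbit of
$f$ stays in $V$, so it lies in $\La$.
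\end{proof}

\subsection{Closing a cycle}

\begin{lemma}\label{l.cycle}
Let $P\ne Q$ be hyperbolic periodic orbits of $g$. Suppose that
$x\in W^u(Q)\cap W^s(P)$ and $y\in W^u(P)\cap W^s(Q)$, and that the union $\Gamma$
of $P$, $Q$ and the orbits of $x$ and $y$ lies in an open set $V$. Then there are
$h_n\to g$ with periodic orbits $\gamma_n\subset V$ such that
$\mu_{\gamma_n}\to\frac12(\mu_P+\mu_Q)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a common multiple of the two periods. By the Hartman--Grobman
theorem there are continuous coordinates near a point of $P$, defined on a product
of two balls, in which $g^\tau$ is a linear map $(H_s,H_u)$ with $H_s$ and
$H_u^{-1}$ contractions. Some forward iterate $g^k(x)$ has coordinates $(\xi,0)$,
and some backward iterate $g^{-l}(y)$ has coordinates $(0,\zeta)$. The point
$z_n=(\xi,H_u^{-n}\zeta)$ satisfies
\[
g^{i\tau}(z_n)=(H_s^i\xi,\,H_u^{i-n}\zeta),\qquad0\le i\le n .
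\]
Consider the orbit segment from $x_n=g^{-k}(z_n)$ to $y_n=g^{n\tau+l}(z_n)$. It has
length $n\tau+O(1)$. By the formula, its first half follows the forward orbit of
$x$ and its second half follows the backward orbit of $y$, with errors tending
uniformly to $0$. In particular $x_n\to x$, $y_n\to y$, and the empirical measure
of the segment tends to $\mu_P$. The same construction at $Q$ gives a segment of
length $n\tau+O(1)$ from $y_n'\to y$ to $x_n'\to x$, whose empirical measure tends
to $\mu_Q$.

The points $x$ and $y$ are isolated in the compact set $\Gamma$. Fix two small
disjoint closed balls centered at them and containing no other point of $\Gamma$.
For large $n$ the two segments lie in $V$ and meet these balls only at their
endpoints. Since the balls are fixed, there are diffeomorphisms $\varphi_n$
supported in them, tending to the identity in the $C^1$ topology, with
$\varphi_n(y_n)=y_n'$ and $\varphi_n(x_n')=x_n$. For $h_n=\varphi_n\circ g$, the
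two segments join into the required periodic orbit.
\end{proof}

\subsection{Proof of Theorem \ref{t.transitive}}

Let $f$ satisfy Proposition~\ref{p.transfer} and Corollary~\ref{c.transverse}.

\begin{proof}[Proof of part (a)]
Let $P\neq Q$ be nondegenerate periodic orbits in $\La$. After exchanging them if
necessary, $\dim W^u(P)+\dim W^s(Q)\ge d$. So Corollary~\ref{c.transverse} gives a
transverse connection from $P$ to $Q$ in $\La$. Let $V$ be any open neighborhood
of $\La$. This connection persists inside $V$ under small perturbations, and
Lemma~\ref{l.connect}(ii) adds a connection from $Q$ to $P$ inside $V$.
Lemma~\ref{l.cycle} then gives diffeomorphisms arbitrarily close to $f$ with a
periodic orbit in $V$ whose measure is arbitrarily close to
$\frac12(\mu_P+\mu_Q)$.

Letting $V$ shrink to $\La$, Proposition~\ref{p.transfer} shows that
$\frac12(\mu_P+\mu_Q)\in\overline{\cP(\La)}$. The closed set $\overline{\cP(\La)}$
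is thus stable under taking midpoints, and so it is convex. It contains $\cE(\La)$
by Corollary~\ref{c.dense}, so it equals $\mfla$ by the Krein--Milman theorem.
\end{proof}

\begin{proof}[Proof of part (b)]
By (a), $\cE(\La)$ is a dense $G_\delta$ in $\mfla$. So a generic $\mu\in\mfla$ is
ergodic and satisfies the conclusions of Theorem~\ref{t.main}.

By Lemma~\ref{l.connect}(i) and Proposition~\ref{p.transfer}, every open set $G$
meeting $\La$ meets a periodic orbit $\gamma\subset\La$. The open set
$\{\mu:\mu(G)>0\}$ is then dense in $\mfla$, since it contains
$(1-s)\nu+s\mu_\gamma$ for all $\nu$ and $0<s<1$. Letting $G$ run through a
countable base, we get $\supp(\mu)=\La$ for generic $\mu$.

The Oseledets splitting of such a $\mu$ therefore extends to a dominated splitting
over $\La$. By (D2) and continuity, it refines every dominated splitting over
$\La$. So it is the finest one.
\end{proof}

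\begin{proof}[Proof of part (c)]
Since $\cP(\La)$ is dense in $\mfla$, it suffices to approximate $\mu_P$ for a
hyperbolic periodic orbit $P\subset\La$. By Corollary~\ref{c.transverse}, $P$ has
a transverse homoclinic orbit in $\La$. The Birkhoff--Smale theorem gives $m\geq1$
and a hyperbolic set $H$ on which $f^m$ is conjugate to the full shift on
$\{0,1\}$, with the zero sequence corresponding to a point of $P$. The $f$-orbit
of $H$ can be taken in an isolating neighborhood of $\La$, and hence lies in $\La$.

For $0<s<1$, let $\nu_s$ be the Bernoulli measure on $H$ with weights $(1-s,s)$.
The measure $\frac1m\sum_{i=0}^{m-1}f^i_*\nu_s$ is ergodic for $f$, has positive
entropy and is supported on a hyperbolic set. It tends to $\mu_P$ as $s\to0$.
\end{proof}

\end{document}
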